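# Action of the longest element on the cells of a polarized $W$-graph

Claude

*Autonomous unpublished manuscript*

## Introduction

**0.1.** Let $W$ be a finite Coxeter group with longest element $w_0$. Let $\mathcal H$ be its Hecke algebra over $\mathcal A=\mathbb Z[v,v^{-1}]$ for a positive weight function $L$, with standard basis $\{T_w\}$ and Kazhdan–Lusztig basis $\{c_w\}$. Our starting point is the following theorem.

(a) *Each two-sided cell carries an integer $n$ and an involution $u\mapsto u^*$ such that $T_{w_0}c_u=\pm v^nc_{u^*}$ modulo lower two-sided cells.*

Mathas [Mat] proved this for equal parameters, and Lusztig [L3, 2.3] for weight functions satisfying P1–P15 of [L1]. Bonnafé [B] reduced the hypothesis to P1, P4, P8, P9 and used (a) to extend Losev's action of the cactus group [Lo]. Further developments are in [GY], [RW], [DP].

The proofs in [L3] and [B] rest on the $\mathbf a$-function, which ties them to the regular representation. We show that (a) is a general property of $W$-graphs. Call a $W$-graph *polarized* if, for some invariant bilinear form, its vertices are orthogonal and of positive norm at $v=\infty$ (see 0.3). Theorem 2.4 contains the following statement.

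(b) *For any $L$ and any vertex $x$ of a polarized $W$-graph,*
$$T_{w_0}x=\pm v^{n(x)}x^*+\sum_y f_{y,x}\,y.$$
*Here $n$ is constant on cells, $x\mapsto x^*$ is an involution preserving each cell, and $y$ runs over strictly lower cells. Only powers $v^k$ with $n(x)<k<n(y)$ occur in $f_{y,x}$.*

We also compute the two extreme coefficients of $f_{y,x}$, which shows that this range is optimal. For the basis $\{c_w\}$ the theorem sharpens (a), and none of P1–P15 is needed. It also applies to the $W$-graphs of twisted involutions, where we find that $w^*=w_0ww_0$ (Theorem 2.6), and to those of real reductive groups and of quasiparabolic sets (2.7). Without the polarization, (b) is false (2.9).

The main difficulty is to show that the filtration by eigenvalues of $T_{w_0}^2$ is spanned by vertices. We deduce this from an inequality between Gram determinants, proved by applying Carleman's formula to the Knizhnik–Zamolodchikov system as a function of its parameter.

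Several ingredients come from earlier work. Polarizations are close to Geck's balanced representations [G]. The Knizhnik–Zamolodchikov system was related to cell modules in [GGOR, §6] and, under P1–P15, in [CGG]. Lemma 1.5 is a form of Fuchs' relation, or of semistability in the sense of Simpson [Si]. The element $\omega$ of 2.1 is Drinfeld's unitarization of $T_{w_0}$, studied in [RW] and [DP]. Lemma 2.2 combines an orthogonality argument of the kind used in [DP] with a variant of Lusztig's sum of squares argument in [L3, 2.3].

**0.2.** *Notation.* Let $S$ be the set of simple reflections and $l$ the length function. The function $L:W\to\mathbb N$ is additive on reduced products and positive on $S$. With $v_s=v^{L(s)}$ we have $(T_s-v_s)(T_s+v_s^{-1})=0$ and $c_s=T_s+v_s^{-1}$. Put $\nu=L(w_0)$ and $\sigma(w)=w_0ww_0$, so that $T_{w_0}T_wT_{w_0}^{-1}=T_{\sigma(w)}$. For an $\mathcal H$-module $N$, let $N^s=\ker(T_s-v_s)$.

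Let $S_0\subset S$ represent the conjugacy classes of reflections. For a reflection $r$ conjugate to $s\in S_0$ put $L_r=L(s)$. Let $\kappa_s$ be $2L(s)$ times the number of such $r$. Sums and products involving $\kappa_s$ run over $S_0$; thus $\sum\kappa_s=2\nu$.

Let $\mathcal A'=\mathbb R[v,v^{-1}]$, $K=\mathbb R(v)$ and $\bar f(v)=f(v^{-1})$. Let $\deg f$ be the order of the pole of $f\in K$ at $\infty$, and let $\mathcal O=\{f:\deg f\le0\}$. A symmetric $K$-bilinear form is *positive* if $(m,m)$ has positive leading coefficient for all $m\neq0$. It is *invariant* if every $T_s$ is self-adjoint.

We use two standard facts. The first is [GP, 9.2.2, 9.3.5].

(a) *The algebra $K\otimes\mathcal H$ is split semisimple. The central element $T_{w_0}^2$ acts on each simple module as $v^{2n}$, for an integer $n$ with $|n|\le\nu$.*

(b) *Let $Q$ be a finite-dimensional $\mathcal H$-module over a field in which $v$ is not a root of unity. If $T_{w_0}^2=v^{2n}$ on $Q$, then $\sum\kappa_s\dim Q^s=(n+\nu)\dim Q$.*

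To obtain (b), compute $\det T_{w_0}^2$ from a reduced expression of $w_0$. Conjugate simple reflections give conjugate elements $T_s$, and each class contributes as many letters as it has reflections.

**0.3.** A *$W$-graph* is a finite $\mathcal A$-basis $X$ of an $\mathcal H$-module, together with subsets $X_s$ $(s\in S)$, satisfying the following conditions (compare [KL]).

- $c_sx=\sum_{y\in X_s}m^s_{y,x}y$ for all $x\in X$, with bar-invariant $m^s_{y,x}\in\mathcal A$.
- $c_sx=(v_s+v_s^{-1})x$ for $x\in X_s$.

Put $m^s_{y,x}=0$ for $y\notin X_s$. Let $\preceq$ be the preorder generated by setting $y\preceq x$ when some $m^s_{y,x}\ne0$. Its equivalence classes are the *cells*. Each cell is a basis of a subquotient, its *cell module*.

A *polarization* of $X$ is an invariant form on $KX$ such that
$$(x,y)\in d_x\delta_{x,y}+v^{-1}\mathcal O\qquad(x,y\in X)$$
for some real numbers $d_x>0$. For $y\ne x$, let $\mu(y,x)$ be the coefficient of $v^{-1}$ in the expansion of $d_y^{-1}(y,x)$ at $\infty$.

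## 1. Preliminaries

**1.1.** Let $N$ be a finitely generated $\mathcal A'$-submodule of a $K$-vector space with a positive form. Let $g(N)\in K^\times$ be the Gram determinant of a basis of $N$, and put
$$h(N)=\deg g(N)+\deg\overline{g(N)}.$$
For nonzero $f\in\mathcal A'$ we have $\deg f+\deg\bar f\ge0$, with equality for units. Hence $h(N)$ is independent of the basis, and

(a) $h(N')\ge h(N)$ if $N'\subset N$ has the same rank as $N$.

Orthogonalization gives:

(b) if $\pi$ is an orthogonal projection of $KN$, then $h(N)=h(N\cap\ker\pi)+h(\pi N)$.

**1.2.** Until the end of 1.9, $N$ is a nonzero $\mathcal A'\otimes\mathcal H$-module, free of finite rank over $\mathcal A'$, on which $T_{w_0}^2=v^{2n}$. We fix a positive invariant form on $KN$, and bases of $N$ and of each $N^s$.

Write $N=\mathcal A'\otimes E_{\mathbb R}$ using the chosen basis, and let $E=\mathbb C\otimes E_{\mathbb R}$. For $t\in\mathbb C$, setting $v=e^{\pi it}$ gives a representation $\rho_t$ of $\mathcal H$ on $E$. When $v_s+v_s^{-1}\ne0$, the basis of $N^s$ specializes to a basis of the $v_s$-eigenspace of $\rho_t(T_s)$. We regard $E$ as a $W$-module through $\rho_0$ and give it a $W$-invariant Hermitian inner product. Let $E^s$ be the fixed space of $s$.

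For a reduced expression $w_0=s_1\cdots s_k$, the quadratic relations give
$$T_{w_0}^2=1+\sum_j(v_{s_j}-v_{s_j}^{-1})\,T_{s_1}\cdots T_{s_{j-1}}T_{s_j}T_{s_{j-1}}\cdots T_{s_1}.$$
Differentiating at $v=1$, and then taking traces, we obtain
$$\sum_rL_r\,r=n\ \text{ on }E,\qquad \sum\kappa_s\dim E^s=(n+\nu)\dim E.\tag{a}$$

**1.3.** Let $\mathfrak h$ be the complexified reflection representation. For a reflection $r$, let $\alpha_r\in\mathfrak h^*$ be its positive root and $H_r=\ker\alpha_r$. On $\mathfrak h^0=\mathfrak h-\bigcup H_r$ consider the system
$$df=t\sum_rL_r\frac{d\alpha_r}{\alpha_r}\,rf$$
for $E$-valued functions. It is integrable and $W$-equivariant [BMR, §4]. Fix $\zeta_0$ in the open real fundamental chamber, and identify a solution near $\zeta_0$ with its value at $\zeta_0$.

Given $s\in S$, write $\zeta_0=p+\xi$ with $sp=p$ and $s\xi=-\xi$. For $r\ne s$ both numbers $\alpha_r(p\pm\xi)$ are positive, so the disc $\{p+z\xi:|z|\le1\}$ misses $H_r$. On this disc the system reads
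$$f'(z)=t\bigl(L(s)s/z+B(z)\bigr)f(z).\tag{a}$$
Here $B=\sum B_jz^j$ converges on a larger disc, is Hermitian for real $z$, and satisfies $sB(-z)s=-B(z)$.

Continue a solution $f$ along $z=e^{i\theta}$, $0\le\theta\le\pi$, to a solution $\tilde f$ near $s\zeta_0$. Let $\tau_t(T_s)f$ be the solution $\zeta\mapsto s\tilde f(s\zeta)$. These paths are the standard generators of the braid group $\pi_1(\mathfrak h^0/W)$ [Br], so the operators $\tau_t(T_s)$ satisfy the braid relations. They are entire in $t$, and $\tau_0(T_s)=s$. By Gronwall's inequality they have *exponential type*: their norms are at most $Ce^{C|t|}$ for some constant $C$.

Choose $\delta>0$ with $4\delta L(s)\le1$ for all $s$.

**Lemma 1.4.** *For $\operatorname{Re}t>-\delta$ and $a\in E^s$, equation 1.3(a) has a unique solution $z^{tL(s)}\psi(z)$ with $\psi$ holomorphic on $|z|\le1$ and $\psi(0)=a$. The map $j_s(t):E^s\to E$, $a\mapsto\psi(1)$, depends holomorphically on $t$. Denote its image by $E^s_t$, and put $v=e^{\pi it}$.*

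(a) *There is a constant $C$ with $\|a\|\le e^{C|t|}\|j_s(t)a\|$.*

(b) *The operator $\tau_t(T_s)$ acts as $v_s$ on $E^s_t$ and as $-v_s^{-1}$ on $E/E^s_t$.*

(c) *For $t\in i\mathbb R$, the operator $\tau_t(T_s)$ is Hermitian, and $j_s(t)$ is an isometry onto its $v_s$-eigenspace.*

The equation for $\psi=\sum a_kz^k$ is $\psi'=t(L(s)(s-1)/z+B)\psi$, that is,
$$\bigl(k+tL(s)(1-s)\bigr)a_k=t\sum_{j<k}B_{k-1-j}a_j .$$
For $k\ge1$ the operator on the left has an inverse of norm at most $2/k$. So the series is determined by $a$ and is majorized by
$$\|a\|\exp\Bigl(2|t|\sum_j\|B_j\|z^{j+1}/(j+1)\Bigr).$$
This gives existence, uniqueness and holomorphy. Gronwall's inequality on the unit circle gives $\|\psi(z)\|\le e^{C|t|}\|\psi(1)\|$ there, and the maximum principle yields (a).

By uniqueness $s\psi(-z)=\psi(z)$. Hence $\tau_t(T_s)=v_s$ on $E^s_t$.

Let $t\in i\mathbb R$. The same construction gives solutions $z^{-tL(s)}\psi(z)$ with $\psi(0)$ arbitrary in $\ker(s+1)$, and $\tau_t(T_s)=-v_s^{-1}$ on them. The coefficient of 1.3(a) is now skew-Hermitian on $0<z\le1$, so the inner product of two solutions is constant there. Letting $z\to0$, we see that both families are isometrically parametrized by $\psi(0)$ and that they are mutually orthogonal. This proves (c), and also (b) for imaginary $t$. Since $j_s(t)$ is always injective, (b) follows in general by analytic continuation. ∎

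In particular the quadratic relations hold, so $\tau_t$ is a representation of $\mathcal H$ for every $t\in\mathbb C$.

**Lemma 1.5.** *Let $\operatorname{Re}t>0$ and let $Q\subset E$ be stable under $\tau_t$. Then*
$$\sum\kappa_s\dim(Q\cap E^s_t)\le(n+\nu)\dim Q.$$

Put $k=\dim Q$ and $k_s=\dim(Q\cap E^s_t)$. For $r$ conjugate to $s\in S_0$ put $\lambda_r=tL(s)(2k_s-k)$. Let $\Theta$ be the exterior product of the solutions in a basis of $Q$. Consider the nonzero multivalued function
$$P=\Theta\prod_r\alpha_r^{-\lambda_r}:\mathfrak h^0\to\Lambda^kE .$$

The braid group acts on $\mathbb C\Theta$ by a character. By 1.4(b), this character has value $e^{2\pi i\lambda_s}$ on the square of the generator attached to $s\in S_0$. The group $\pi_1(\mathfrak h^0)$ is generated by meridians of the $H_r$, and these are conjugate in the braid group to the corresponding squares. Hence $P$ is single-valued. Since $\mathbb C\Theta$ is stable and $\lambda_r$ depends only on the class of $r$, each function $w^{-1}P(w\zeta)$ is a constant multiple of $P(\zeta)$.

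Fix $s\in S_0$ and put $b=L(s)\operatorname{Re}t$. On the segment $0<z\le1$ of 1.3, any nonzero solution satisfies $|\frac d{dz}\log\|f\||\le b/z+O(1)$, so it is $O(z^{-b})$. The solutions in $E^s_t$ are $O(z^b)$. Choosing a basis of $Q$ which contains a basis of $Q\cap E^s_t$, we see that $P$ is bounded on the segment.

Any point of $\mathfrak h^0$ near $p$ is reached from the segment by moving along a circle $|z|=\text{const}$ and then parallel to $H_s$. The integrals of all $|d\alpha_r/\alpha_r|$ along these paths are uniformly bounded. By Gronwall's inequality, $P$ is bounded near $p$.

The coefficients of the Laurent expansion of $P$ in $\alpha_s$ are holomorphic on the connected set $H_s-\bigcup_{r\ne s}H_r$. Those of negative index vanish near $p$, hence everywhere. By equivariance and Hartogs' theorem, $P$ extends holomorphically to $\mathfrak h$.

Finally, 1.2(a) shows that $P$ is an eigenfunction of the Euler vector field, with eigenvalue
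$$tnk-\sum_r\lambda_r=t\Bigl((n+\nu)k-\sum\kappa_sk_s\Bigr).$$
For a nonzero entire function this eigenvalue lies in $\mathbb N$. Taking real parts gives the inequality. ∎

**1.6.** The operator
$$\phi(t)=\sum_{w\in W}\tau_t(T_w)\rho_t(T_{w^{-1}})$$
intertwines $\rho_t$ with $\tau_t$, because $\{T_w\}$ and $\{T_{w^{-1}}\}$ are dual bases for a symmetrizing trace [GP, 7.1.10, 8.1.1]. It is entire of exponential type, and $\phi(0)=|W|$.

For imaginary $t$, 1.4(c) shows that $\phi(t)$ maps the specialization of $N^s$ into $E^s_t$. By analytic continuation this holds for $\operatorname{Re}t>-\delta$. So the restriction of $\phi(t)$ to the specialization of $N^s$ is $j_s(t)\phi_s(t)$, where $\phi_s(t)$ takes values in $E^s$. By 1.4(a), $\phi_s$ is holomorphic of exponential type in this half-plane.

Let $D=\det\phi$ and $D_s=\det\phi_s$, computed with the chosen bases of $N,N^s$ and orthonormal bases of $E,E^s$. None of these functions vanishes at $0$. Therefore
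$$F=D^{-(n+\nu)}\prod D_s^{\kappa_s}$$
is a nonzero meromorphic function on $\operatorname{Re}t>-\delta$.

**Lemma 1.7.** *The function $F$ has no pole in $\operatorname{Re}t>0$.*

Fix $t_0$ in this half-plane. Let $\mathfrak o$ be the ring of holomorphic germs at $t_0$, and let $\varpi=t-t_0$. Put
$$U=\mathfrak o\otimes E,\quad U'=\phi(\mathfrak o\otimes_{\mathcal A'}N),\quad U_s=j_s(\mathfrak o\otimes E^s),\quad U'_s=\phi(\mathfrak o\otimes_{\mathcal A'}N^s).$$
For $k\ge0$, let $Q_k$ be the image of $U\cap\varpi^{-k}U'$ in $U/\varpi U=E$. Let $Q_{s,k}$ be the image of $U_s\cap\varpi^{-k}U'_s$ in $U_s/\varpi U_s=E^s_{t_0}$. Then $Q_k$ is stable under $\tau_{t_0}$, and $Q_{s,k}\subset Q_k\cap E^s_{t_0}$. The theory of elementary divisors gives
$$\operatorname{ord}_{t_0}D=\sum_k(\dim E-\dim Q_k),\qquad \operatorname{ord}_{t_0}D_s=\sum_k(\dim E^s-\dim Q_{s,k}).$$
By 1.2(a),
$$\operatorname{ord}_{t_0}F=\sum_k\Bigl((n+\nu)\dim Q_k-\sum\kappa_s\dim Q_{s,k}\Bigr).$$
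Each term is nonnegative by Lemma 1.5. ∎

**Lemma 1.8.** *Let $\gamma=g(N)^{-(n+\nu)}\prod g(N^s)^{\kappa_s}\in K^\times$. Then $|F(iy)|^2=\gamma(e^{-\pi y})$ for all real $y$ outside a discrete set.*

Put $t=iy$ and $v=e^{-\pi y}$. We may assume that $y\ne0$, that $D(t)\ne0$, and that the form on $KN$ specializes at $v$ to a nondegenerate form. Let $\langle\,,\rangle_1$ be its Hermitian extension to $E$. Let $\langle\,,\rangle_2$ be the pullback by $\phi(t)$ of the inner product of $E$.

Each $\rho_t(T_s)$ is self-adjoint for both forms, by 1.4(c). Hence $\langle a,a'\rangle_2=\langle\beta a,a'\rangle_1$ for an invertible operator $\beta$ commuting with $\rho_t$. Let $\beta_s$ be its restriction to the $v_s$-eigenspace of $\rho_t(T_s)$. Since $j_s(t)$ is an isometry,
$$|D(t)|^2=\det\beta\cdot g(N)(v),\qquad |D_s(t)|^2=\det\beta_s\cdot g(N^s)(v).$$
Applying 0.2(b) to each generalized eigenspace of $\beta$ gives $\prod(\det\beta_s)^{\kappa_s}=(\det\beta)^{n+\nu}$. So these factors cancel in $|F(t)|^2$. ∎

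**Proposition 1.9.** *We have $(n+\nu)h(N)\le\sum\kappa_sh(N^s)$.*

Put $\Delta=\deg\gamma+\deg\bar\gamma$. We must show that $\Delta\ge0$. By Lemma 1.8, $F$ has no zeros or poles on the imaginary axis for $|t|\ge R_0$, if $R_0$ is large. Moreover
$$\log|F(iy)F(-iy)|=\tfrac\pi2\Delta y+O(1)\qquad(y\to+\infty).$$

Choose $R>R_0$ so that $F$ has no zeros on the right semicircles of radii $R_0$ and $R$, adjusting $R_0$ if necessary. By Lemma 1.7 we can apply Carleman's formula [T, 3.7]. It states that
$$\frac1{\pi R}\int_{-\pi/2}^{\pi/2}\log|F(Re^{i\theta})|\cos\theta\,d\theta+\frac1{2\pi}\int_{R_0}^R\Bigl(\frac1{y^2}-\frac1{R^2}\Bigr)\log|F(iy)F(-iy)|\,dy\tag{a}$$
equals $\sum_j(1/r_j-r_j/R^2)\cos\theta_j+O(1)$ as $R\to\infty$, where the $r_je^{i\theta_j}$ are the zeros of $F$ in the half-annulus. So (a) is bounded below.

The function $D$ is entire of exponential type and $D(0)\ne0$. Jensen's inequality therefore gives $\int_0^{2\pi}\bigl|\log|D(Re^{i\theta})|\bigr|\,d\theta=O(R)$. As the $D_s$ have exponential type, the first term of (a) is bounded above. The second term is $\frac14\Delta\log R+O(1)$. Hence $\Delta\ge0$. ∎

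**1.10.** Now let $M$ be any $\mathcal A'\otimes\mathcal H$-module, free of finite rank over $\mathcal A'$, with a positive invariant form on $KM$. Let $\pi_n$ be the projection of $KM$ onto the $v^{2n}$-eigenspace of $T_{w_0}^2$ (see 0.2(a)). It is orthogonal, since $T_{w_0}$ is self-adjoint. Put $\pi_{\ge n}=\sum_{m\ge n}\pi_m$ and $M_{\ge n}=M\cap\pi_{\ge n}KM$. We claim that
$$\sum_{n>-\nu}h(M_{\ge n})\le\sum\kappa_sh(M^s).\tag{a}$$

Let $N_n=\pi_nM_{\ge n}$. By 1.1(b), $h(M_{\ge n})=\sum_{m\ge n}h(N_m)$. So the left side of (a) equals $\sum_n(n+\nu)h(N_n)$.

The space $KM^s$ is stable under every $\pi_n$. Hence $\pi_n(M^s\cap M_{\ge n})$ is a submodule of full rank in $N_n^s$, and 1.1 gives
$$h(M^s)=\sum_nh\bigl(\pi_n(M^s\cap M_{\ge n})\bigr)\ge\sum_nh(N_n^s).$$
Now (a) follows by summing Proposition 1.9 over the modules $N_n$.

## 2. The main results

**2.1.** Let $X$ be a polarized $W$-graph with Gram matrix $G$. We use the notation of 1.10 for $M=\mathcal A'X$.

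The matrices of the $c_s$ are bar-invariant, so $\bar G$ also defines an invariant form. Replace $G$ by $(v^kG+v^{-k}\bar G)/(v^k+v^{-k})$ with $k$ large. This changes neither the $d_x$ nor the $\mu(y,x)$, and it allows us to assume that $\bar G=G$.

The form is positive, and the lattice $\mathcal L=\mathcal OX$ equals $\{m\in KM:(m,m)\in\mathcal O\}$. Hence every isometry of $KM$ preserves $\mathcal L$. Put
$$\omega=\sum_nv^{-n}T_{w_0}\pi_n .$$
This operator is self-adjoint, commutes with the $\pi_n$, and satisfies $\omega^2=1$.

**Lemma 2.2.** *The matrices of $\pi_m$ and $\omega$ have bar-invariant entries in $\mathcal O$. There are integers $n(x)$, signs $\epsilon_x$ and an involution $x\mapsto x^*$ of $X$ such that*
$$\pi_mx\equiv\delta_{m,n(x)}\,x,\qquad \omega x\equiv\epsilon_xx^*\pmod{v^{-1}\mathcal L}.$$
*They satisfy $n(x^*)=n(x)$ and $\epsilon_{x^*}=\epsilon_x$.*

The bar operation takes the matrix of $T_s$ to its inverse, and therefore does the same for $T_{w_0}$. So it fixes $\pi_m$ and $\omega$. The operators $1-2\pi_m$ and $\omega$ are isometries, so all the entries lie in $\mathcal O$.

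We have
$$\pi_m=\prod_{k\ne m,\ |k|\le\nu}\frac{T_{w_0}^2-v^{2k}}{v^{2m}-v^{2k}},$$
and the denominators are units of $\mathbb Z((v^{-1}))$. Hence the values $\pi_m(\infty)$ and $\omega(\infty)$ are integer matrices.

Give $\mathbb RX$ the inner product $G(\infty)$. An orthogonal projection $P$ of $\mathbb RX$ with integer matrix is diagonal. Indeed, if $Px=\sum p_yy$, then $p_xd_x=\sum_yp_y^2d_y$. Since $p_x\le p_x^2$, this forces $p_y=0$ for $y\ne x$.

Applying this to the $\pi_m(\infty)$ defines $n(x)$. Next apply it to the conjugate by $\omega(\infty)$ of the projection onto $\mathbb Rx$. We find that $\omega(\infty)x=\epsilon_xx^*$ for a vertex $x^*$ and an integer $\epsilon_x$. The remaining assertions follow from $\omega^2=1$ and $\omega\pi_m=\pi_m\omega$. ∎

**Lemma 2.3.** *The module $M_{\ge m}$ is spanned by $X_{\ge m}=\{x\in X:n(x)\ge m\}$.*

Let $N$ be an $\mathcal A'$-submodule of $M$ of rank $k$. Write the exterior product of a basis of $N$ as $\eta=\sum_{j=p}^qv^j\eta_j$, with $\eta_j\in\Lambda^k\mathbb RX$ and $\eta_p,\eta_q\ne0$. The Gram matrix of the induced form on $\Lambda^kKM$ is bar-invariant, regular at $\infty$, and positive definite there. Since $g(N)=(\eta,\eta)$, we get
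$$h(N)=2(q-p)\ge0 .$$

The definition of a $W$-graph gives $M^s=\mathcal A'X_s$, so $h(M^s)=0$. By 1.10(a), $h(M_{\ge m})=0$ for every $m$. Thus for $N=M_{\ge m}$ we have $\eta=v^p\eta_p$. It follows that $KM_{\ge m}=KV$, where $V=\{a\in\mathbb RX:a\wedge\eta_p=0\}$.

The projection $\pi_{\ge m}$ fixes $V$ pointwise, hence so does its value at $\infty$. By Lemma 2.2, $V\subset\mathbb RX_{\ge m}$. Both spaces have dimension $\operatorname{tr}\pi_{\ge m}$, so they coincide. ∎

**Theorem 2.4.** *Let $W$ be a finite Coxeter group, $L$ any positive weight function, and $X$ a polarized $W$-graph. Let $n(x)$, $\epsilon_x$, $x^*$ be as in Lemma 2.2.*

(a) *For $x\in X$ we have*
$$T_{w_0}x=\epsilon_xv^{n(x)}x^*+\sum_{y:\ n(y)>n(x)}f_{y,x}\,y,$$
*where $f_{y,x}\in\mathcal A$ vanishes unless $y$ lies in a cell strictly below that of $x$.*

(b) *Each cell $\Gamma$ is stable under $x\mapsto x^*$, and $n$ takes on $\Gamma$ the constant value*
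$$-\nu+|\Gamma|^{-1}\sum\kappa_s|\Gamma\cap X_s|.$$

(c) *Let $n(y)>n(x)$. Only powers $v^k$ with $n(x)<k<n(y)$ occur in $f_{y,x}$. The coefficient of $v^{n(y)-1}$ is $\epsilon_y\mu(y^*,x)$, and that of $v^{n(x)+1}$ is $-\epsilon_x\mu(y,x^*)$.*

(d) *For $x,y$ in one cell, $m^{\sigma(s)}_{y^*,x^*}=\epsilon_x\epsilon_ym^s_{y,x}$. In particular $x\mapsto x^*$ maps $X_s$ onto $X_{\sigma(s)}$. If all $m^s_{y,x}$ have nonnegative coefficients, then $\epsilon$ is constant on each cell.*

By Lemma 2.3, the vertices with $n(x)=m$ form a basis of $M_{\ge m}/M_{\ge m+1}$. On this quotient $v^{-m}T_{w_0}$ agrees with $\omega$. Its matrix entries therefore lie in $\mathcal A\cap\mathcal O$ and are bar-invariant, so they are constants. They equal their values at $\infty$, which gives the formula in (a).

Each $M_{\ge m}$ is a submodule, so $y\preceq x$ implies $n(y)\ge n(x)$. Hence $n$ is constant on cells. Every vertex occurring in $T_{w_0}x$ is $\preceq x$, which completes (a). It also gives $x=(x^*)^*\preceq x^*\preceq x$. The value of $n$ in (b) comes from 0.2(b), applied to the cell module. Part (d) is the identity $T_{w_0}c_s=c_{\sigma(s)}T_{w_0}$ on that module; note that $x\in X_s$ exactly when $m^s_{x,x}\ne0$.

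We turn to (c). By Lemma 2.3, $\pi_{\ge m}$ is the orthogonal projection onto $KX_{\ge m}$. So for any vertex $x$ and any $m>n(x)$,
$$\pi_{\ge m}x\equiv v^{-1}\sum_{n(z)\ge m}\mu(z,x)\,z\pmod{v^{-2}\mathcal L}.$$
By (a) we also have $\omega\pi_{n(x)}x=\epsilon_x\pi_{n(x)}x^*$. Hence, modulo $v^{-2}\mathcal L$,
$$\omega\pi_mx\equiv v^{-1}\sum_{n(z)=m}\epsilon_z\mu(z,x)\,z^*\qquad(m>n(x)),$$
$$\omega\pi_{n(x)}x\equiv\epsilon_xx^*-\epsilon_xv^{-1}\sum_{n(z)>n(x)}\mu(z,x^*)\,z .$$

Let $b_m$ be the coefficient of $y$ in $\omega\pi_mx$. It is bar-invariant and lies in $v^{-1}\mathcal O$. By Lemma 2.3 it vanishes unless $n(x)\le m\le n(y)$. Since $T_{w_0}=\sum v^m\omega\pi_m$, we obtain
$$f_{y,x}=\sum_mv^mb_m\in\epsilon_y\mu(y^*,x)v^{n(y)-1}+v^{n(y)-2}\mathcal O,$$
$$\overline{f_{y,x}}=\sum_mv^{-m}b_m\in-\epsilon_x\mu(y,x^*)v^{-n(x)-1}+v^{-n(x)-2}\mathcal O .$$
These two relations are equivalent to (c). ∎

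**2.5.** The basis $c_w=\sum_yp_{y,w}T_y$ of $\mathcal H$ is a $W$-graph for every $L$ [L1, 6.6]. The form making $\{T_w\}$ orthonormal is a polarization, since $p_{y,w}\in\delta_{y,w}+v^{-1}\mathbb Z[v^{-1}]$. Here the $M_{\ge m}$ are two-sided ideals, so $n$ is constant on two-sided cells. Thus 0.1(a) is a special case of Theorem 2.4. It is stated in [L3] for the basis $\{c_w^\dagger\}$; one passes to that form by the ring automorphism $v\mapsto v^{-1}$, $T_w\mapsto(-1)^{l(w)}T_w$. Under P1–P15, comparison with [L3, 2.3] gives $n(w)=\mathbf a(w)-\mathbf a(w_0w)$.

For $L=l$, our $\mu$ is the symmetrized $\mu$-function of [KL]. Whenever $\mu(y,x)\ne0$ and $n(y)>n(x)$, the upper bound in 2.4(c) is attained by $f_{y^*,x}$ and the lower bound by $f_{y,x^*}$. This happens in every nontrivial $W$, for example with $x=1$ and $y\in S$.

We next consider the module of Lusztig and Vogan [LV2], in the generality of [L2]. Take $L=l$, and let $n(w)$ be as above. Let $\diamond$ be an automorphism of $(W,S)$ with square $1$, and put $\mathbf I=\{w:w^\diamond=w^{-1}\}$. The Hecke algebra with weight function $2l$, whose standard basis we write as $\{T'_w\}$, acts on $\mathcal M=\bigoplus_{w\in\mathbf I}\mathcal Aa_w$ by [L2, 4.1]:
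$$T'_sa_w=\begin{cases}a_w+(v+v^{-1})a_{sw}&\text{if }sw=ws^\diamond>w,\\ (v^2-1-v^{-2})a_w+(v-v^{-1})a_{sw}&\text{if }sw=ws^\diamond<w,\\ a_{sws^\diamond}&\text{if }sw\ne ws^\diamond>w,\\ (v^2-v^{-2})a_w+a_{sws^\diamond}&\text{if }sw\ne ws^\diamond<w.\end{cases}$$
By [L2, 0.4, 6.3, §9], $\mathcal M$ has a basis $A_w=\sum_{y\in\mathbf I}p'_{y,w}a_y$ which is a $W$-graph, with $p'_{y,w}\in\delta_{y,w}+v^{-1}\mathbb Z[v^{-1}]$ and $p'_{y,w}\equiv p_{y,w}\pmod 2$.

**Theorem 2.6.** *For $w\in\mathbf I$ we have*
$$T'_{w_0}A_w=\pm v^{2n(w)}A_{w_0ww_0}+\sum_{y\in\mathbf I:\ n(y)>n(w)}f_{y,w}A_y,$$
*where only powers $v^k$ with $2n(w)<k<2n(y)$ occur in $f_{y,w}$.*

Let $\diamond$ act on $\mathfrak h$ by permuting the simple roots. Let $e(w)$ be the multiplicity of the eigenvalue $-1$ of the involution $w\diamond$. Then $e(sws^\diamond)=e(w)$. If $sw=ws^\diamond>w$, then $w\diamond$ fixes $\alpha_s$, so $e(sw)=e(w)+1$. The formulas in 2.5 now show that
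$$(a_y,a_w)=\delta_{y,w}\Bigl(\frac{v-v^{-1}}{v+v^{-1}}\Bigr)^{e(w)}$$
is an invariant form. It polarizes $\{A_w\}$, so Theorem 2.4 applies. It remains to identify the exponent $n'(w)$ and the involution which that theorem provides.

Let $\vartheta$ be the antiautomorphism $T_w\mapsto T_{(w^\diamond)^{-1}}$ of $\mathcal H/2\mathcal H$. It permutes the $c_w$ in the same way. Hence $Z=\ker(1+\vartheta)/\operatorname{im}(1+\vartheta)$ has the two bases $\{T_w\}_{w\in\mathbf I}$ and $\{c_w\}_{w\in\mathbf I}$. Identify $\mathcal M/2\mathcal M$ with $Z$ by $a_w\mapsto T_w$ (compare [L2, §9]). Then $A_w$ corresponds to $c_w$. Checking the four cases in 2.5 with the quadratic relation shows that $T'_s$ corresponds to $\xi\mapsto T_s\xi T_{s^\diamond}$.

So $T'_{w_0}A_w$ corresponds to $T_{w_0}c_wT_{w_0}=T_{w_0}^2c_{\sigma(w)}$. We have $n(\sigma(w))=n(w)$, because the $M_{\ge m}$ are two-sided ideals. Thus, modulo $2$,
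$$T'_{w_0}A_w\in v^{2n(w)}A_{\sigma(w)}+\sum_{n(y)>n(w)}\mathcal A\,A_y .\tag{a}$$
The diagonal entry of $(T'_{w_0})^2$ at $w$ is $v^{2n'(w)}$ by 2.4(a), and it is $v^{4n(w)}$ modulo $2$ by (a). Hence $n'=2n$. Comparing (a) with 2.4(a) then gives $w^*=\sigma(w)$. ∎

**2.7.** Here are two more families covered by Theorem 2.4.

(a) *Real reductive groups.* The Hecke module of [LV1] has a standard basis of equivariant local systems $\gamma$ on the orbits of a symmetric subgroup in a flag manifold. Let $l(\gamma)$ be the dimension of the orbit and $e(\gamma)$ the split rank of the associated Cartan subgroup. For $\gamma\ne\gamma'$ with $l(\gamma)\le l(\gamma')$, consider the coefficient of $\gamma'$ in $vT_s\gamma$ and that of $\gamma$ in $vT_s\gamma'$. By [LV1, 3.5], either both vanish or one of the following holds.

- They are equal, and $l$ and $e$ agree on $\gamma$ and $\gamma'$.
- They are $1$ and $v^2$; here $l$ increases by $1$ and $e$ is unchanged.
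- They are $1$ and $v^2-1$; here both $l$ and $e$ increase by $1$.

So the diagonal form $(\gamma,\gamma)=v^{2l(\gamma)}(1-v^{-2})^{e(\gamma)}$ is invariant. The intersection cohomology basis is a $W$-graph with nonnegative coefficients, congruent to $\{v^{-l(\gamma)}\gamma\}$ modulo $v^{-1}$ [LV1]. It is therefore polarized. Hence $T_{w_0}$ acts on every Harish-Chandra cell as $\pm v^n$ times a permutation with square $1$, and the sign is constant on the cell.

(b) *Quasiparabolic sets.* For a finite quasiparabolic $W$-set admitting a bar operator, Marberg [Mar, §3] constructs two $W$-graphs. Each is congruent modulo $v^{-1}$ to a standard basis in which the $T_s$ have symmetric matrices. So both are polarized. They include Deodhar's parabolic $W$-graphs.

**2.8.** A polarized $W$-graph is also a polarized $W_I$-graph for each $I\subset S$. This gives operators $\omega_I$ with $\omega_I^2=1$. Let $w_I$ be the longest element of $W_I$. Conjugation by $\omega_I$ takes $T_s$ to $T_{w_Isw_I}$ for $s\in I$, so $\omega_I\omega_J\omega_I=\omega_{w_IJw_I}$ for $J\subset I$. Also $\omega_{I\cup J}=\omega_I\omega_J$ when $W_{I\cup J}=W_I\times W_J$. These are the defining relations of the cactus group (compare [RW]). Evaluating at $\infty$, we find:

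(a) *The cactus group of $W$ acts on the vertices of every polarized $W$-graph and preserves each cell.*

**2.9.** One would like Theorem 2.4 to hold for all $W$-graphs. Two examples show that it does not. In both, $S=\{s,s'\}$, and the customary bound $\deg m^s_{y,x}<L(s)$ for $x\notin X_s$ holds for both generators.

(a) Let $ss'$ have order $4$, with $L(s)=3$ and $L(s')=2$. Put $u=v+v^{-1}$. Take three vertices, with $X_s=\{x_1,x_2\}$, $X_{s'}=\{y\}$ and
$$c_{s'}x_1=y,\qquad c_{s'}x_2=uy,\qquad c_sy=2ux_1-x_2 .$$
Over $K$, the space is the direct sum of the stable line spanned by $ux_1-x_2$ and the stable plane spanned by $y$ and $c_sy$. On the line, $T_s=v^3$ and $T_{s'}=-v^{-2}$. On the plane, $T_sT_{s'}$ has trace $0$ and determinant $1$. So the braid relation holds, and $T_{w_0}$ has eigenvalues $v^2,-1,-1$.

The graph is a single cell, yet $T_{w_0}^2$ is not scalar. The $v^2$-eigenline contains no nonzero constant vector, so no change of basis with constant coefficients restores the formula in 2.4(a).

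(b) Let $ss'$ have order $5$ and let $L=l$. Take four vertices, with $X_s=\{x_1,x_2\}$, $X_{s'}=\{y_1,y_2\}$ and
$$c_sy_i=x_i,\qquad c_{s'}x_1=2y_1+y_2,\qquad c_{s'}x_2=y_1+y_2 .$$
The matrix $P=\begin{pmatrix}2&1\\1&1\end{pmatrix}$ satisfies $P^2-3P+1=0$. Hence $c_sc_{s'}c_sc_{s'}c_s-3c_sc_{s'}c_s+c_s$ acts as zero, and likewise with $s,s'$ exchanged. This gives the braid relation. The graph is a single cell with nonnegative integer weights, but $T_{w_0}x_1=-y_1-y_2$. So positivity alone cannot replace the polarization.

The graph in (b) lacks the edge symmetry of Stembridge's admissible $W$-graphs [St]. We do not know whether $T_{w_0}$ acts as a power of $v$ times a signed permutation on every admissible cell.
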